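\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), leftmargin=2pc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{TheoremCleaving}}
\newtheorem*{introB}{Corollary \ref{CorollaryFiniteness}}
\newtheorem*{introC}{Theorem \ref{TheoremLowerBound}}
\newtheorem*{introD}{Theorem \ref{TheoremCayley}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
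\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\len}{\mathrm{length}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bfx}{\mathbf{x}}

\begin{document}

\title{On the components and singularities of the Hilbert scheme of points in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite local algebra whose Hilbert function is bounded by $s$ deforms to a product of algebras whose lengths are bounded in terms of $s$. The deformation can be chosen so that the dimension of the tangent space to the Hilbert scheme stays constant.
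It follows that, for each bound on the Hilbert function, the Hilbert schemes of points in $\P^n$ have only finitely many elementary components.
For $n=3$ we show that every irreducible component of $\Hilb^d\P^3$ has dimension greater than $d$, which is the expected lower bound up to a factor of $3$.
We also show that the cone over the Cayley plane occurs as a singularity of $\Hilb^{12}\P^3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Hilb^d\P^n$ be the Hilbert scheme of zero-dimensional subschemes of $\P^n$ of length $d$.
It is smooth and irreducible for $n\leq 2$ \cite{Fogarty}, while for large $n$ it satisfies a form of Murphy's law \cite{JelisiejewPathologies}.
For $n=3$ it is irreducible if $d\leq 11$ \cite{DJNT} and reducible if $d\geq 78$ \cite{Iarrobino84}, and much of what we know about it concerns tangent spaces.
Ramkumar and Sammartano \cite{RS} discovered symmetries in the tangent space $T(I)$ at a monomial point $[I]$, and proved the Brian\c{c}on--Iarrobino conjecture on the largest tangent space up to a factor of $\frac43$.
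The three-dimensional case of that conjecture is now a theorem of Mackenzie and Rezaee \cite{MR}.
Tangent spaces were studied in order to understand the irreducible components and the singularities, and these are the subject of this paper.
All our questions are local, so we work with $\AA^n=\Spec\, S$, where $S=\kk[x_1,\ldots,x_n]$ and $\kk$ is algebraically closed of characteristic $0$.

An irreducible component of $\Hilb^d\AA^n$ is {\bf elementary} if it parametrizes only schemes supported at one point.
Every component is assembled from elementary ones, and for $n\geq 3$ there are infinitely many elementary components as $d$ varies \cite{Iarrobino72,Iarrobino73}.
Many have been constructed for $n\geq4$, see e.g.\ \cite{JelisiejewElementary,SatrianoStaal,GGGL}.
To show that a local algebra is not a general point of an elementary component, one shows that it is {\bf cleavable}, that is, a flat limit of algebras that are not local.
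The main tool for this has been the ray families of Casnati, Jelisiejew, and Notari \cite{CJN}, see also \cite{DJNT}, which require specific information about the ideal or its inverse system.
Our main result needs no such information: an algebra is cleavable as soon as it is long compared with its width.
We measure width by an embedded version of an invariant of Watanabe \cite{Watanabe}.

\begin{definition}\label{DefinitionRees}
The {\bf Rees number} $r(I)$ of a point $[I]\in\Hilb^d\AA^n$ is the least number of generators of $S/I$ as a $\kk[\ell]$-module, where $\ell$ ranges over the non-zero linear forms.
\end{definition}

\begin{introA}
For all $n,s$ there is an integer $N=N(n,s)$ with the following property.
Every $[I]\in\Hilb^d\AA^n$ with $r(I)\leq s$ is a limit of points $[I']$ such that all connected components of $V(I')$ have length at most $N$, and
$$
\dim_\kk T(I')=\dim_\kk T(I).
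$$
\end{introA}

The Rees number is controlled by the largest value of the Hilbert function, so we obtain the following finiteness statement.

\begin{introB}
Let $s\in\N$.
Every finite local $\kk$-algebra of sufficiently large length whose Hilbert function is bounded by $s$ is cleavable.
For each $n$, only finitely many elementary components of $\coprod_d\Hilb^d\AA^n$ contain an algebra whose Hilbert function is bounded by $s$.
\end{introB}

The assertion about tangent spaces in Theorem \ref{TheoremCleaving} shows that the pairs $(d,\dim_\kk T(I))$ with $r(I)\leq s$ form a finitely generated semigroup, see Corollary \ref{CorollarySemigroup}.
For the proof, we view $S/I$ as an arc in a scheme that does not depend on $d$, lift the arc to a resolution of singularities, and separate its points of contact with the boundary.
The study of arcs through their contact orders on a resolution goes back to Nash \cite{Nash} and was developed in \cite{ELM}.
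The method gives no useful estimate for $N(n,s)$.

We then specialize to $n=3$.
The smoothable component of $\Hilb^d\AA^3$ has dimension $3d$, and the existence of other components has been established only by exhibiting families of at least this dimension \cite{Iarrobino72,Iarrobino84,GGGL,Sivic}.

\begin{question}[{\cite[Problem IV]{JelisiejewProblems}}]\label{QuestionSmall}
Can $\Hilb^d\AA^3$ have a component of dimension less than $3d$?
\end{question}

We expect that it cannot, but we fall short of proving this.
We obtain a third of the expected bound.

\begin{introC}
Every irreducible component of the variety of commuting triples of $d\times d$ matrices has dimension at least $d^2+\sqrt d+1$.
Every irreducible component of $\Hilb^d\AA^3$ has dimension at least $d+\sqrt d+1$.
\end{introC}

Our last result is about singularities.
Katz \cite{Katz} showed that the singularity of $\Hilb^4\AA^3$ at the square of a maximal ideal is, up to a smooth factor, the cone over the Grassmannian $\Gr(2,6)\subseteq\P^{14}$; here $\dim_\kk T(I)=3d+6$.
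Hu \cite[Conjectures 4.25 and 4.31]{Hu} conjectured that $\dim_\kk T(I)\geq 3d+6$ at every singular smoothable point, with equality only for Katz's singularity.
Jelisiejew, Ramkumar, and Sammartano \cite{JRS} proved the inequality for monomial ideals.
One might hope to prove it in general by deforming an arbitrary singular point to one of Katz's type.
This is not possible: the singular locus has a second component, along which the singularity is governed by the exceptional group $E_6$.

\begin{introD}
Let $I\subseteq\CC[x,y,z]$ be a general homogeneous ideal with Hilbert function $(1,3,6,2)$.
The analytic germ of $\Hilb^{12}\AA^3$ at $[I]$ is isomorphic to the product of $\CC^{19}$ and the affine cone over the Cayley plane $\mathbf{OP}^2\subseteq\P^{26}$.
\end{introD}

Both $\Gr(2,6)$ and $\mathbf{OP}^2$ are Severi varieties, and we identify the singularity through Zak's classification \cite{Zak}, without computing equations.
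At these points $\dim_\CC T(I)=3d+10$, which is consistent with Hu's conjectures. We do not settle those conjectures.

\medskip

\noindent{\bf Organization.}
Section \ref{SectionPreliminaries} collects basic facts on tangent spaces and Rees numbers.
In Section \ref{SectionArcs} we interpret finite algebras as arcs, and prove Theorem \ref{TheoremCleaving} and its corollaries.
In Section \ref{SectionLowerBound} we prove Theorem \ref{TheoremLowerBound} by fixing the Jordan type of one coordinate.
Theorem \ref{TheoremCayley} is proved in Section \ref{SectionCayley}.
The last three sections are independent of each other.

\section{The tangent space and the Rees number}\label{SectionPreliminaries}

Let $\kk$ be an algebraically closed field of characteristic $0$, let $S=\kk[x_1,\ldots,x_n]$, and let $\mm=(x_1,\ldots,x_n)$.
An ideal $I\subseteq S$ with $\dim_\kk(S/I)=d$ defines a point $[I]\in\Hilb^d\AA^n$, whose tangent space is
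$$
T(I)=\Hom_S(I,S/I)\cong\Ext^1_S(S/I,S/I).
$$
If $I_1,\ldots,I_m$ are the primary components of $I$, then near $[I]$ the Hilbert scheme is \'etale-locally the product of the Hilbert schemes at the points $[I_j]$.
In particular, $T(I)=\bigoplus_jT(I_j)$.
For the same reason, the irreducible components of $\Hilb^d\AA^n$ correspond to the multisets of elementary components of total length $d$, where $\Hilb^1\AA^n$ counts as elementary \cite{Iarrobino73}.

The Hilbert function of a finite local algebra $(A,\mathfrak n)$ is $j\mapsto\dim_\kk\mathfrak n^j/\mathfrak n^{j+1}$.

\begin{lemma}\label{LemmaRees}
Let $s\geq 1$ and $[I]\in\Hilb^d\AA^n$.
\begin{enumerate}
\item The condition $r(I)\leq s$ is open, and the minimum in Definition \ref{DefinitionRees} is attained by a general linear form.
\item If $I_1,\ldots,I_m$ are the primary components of $I$, then $r(I)=\max_jr(I_j)$.
\item If $S/I$ is local and its Hilbert function is bounded by $s$, then $r(I)\leq s^2$.
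\end{enumerate}
\end{lemma}

\begin{proof}
The number of generators of $S/I$ over $\kk[\ell]$ is the maximum of $\dim_\kk S/(I,\ell-c)$ over the eigenvalues $c$ of $\ell$ on $S/I$.
The triples $([I],\ell,c)$ with $c$ an eigenvalue form a scheme that is finite over the scheme of pairs $([I],\ell)$.
Hence the number of generators is upper semicontinuous in $([I],\ell)$, which gives (i).
A general linear form separates the points of $V(I)$, which gives (ii).

For (iii) we may assume that $I$ is $\mm$-primary.
Let $B$ be the associated graded ring of $S/I$, and let $\ell$ be a general linear form.
The associated graded ring of $S/(I,\ell)$ is a quotient of $B/\ell B$, so $r(I)\leq\dim_\kk B/\ell B$.
By Green's theorem \cite[4.2.12]{BrunsHerzog}, we have $(B/\ell B)_j=0$ whenever $\dim_\kk B_j\leq j$, and this applies to all $j\geq s$.
Thus $\dim_\kk B/\ell B\leq s^2$.
\end{proof}

We will compute tangent space dimensions as orders of vanishing, using the next observation.

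\begin{lemma}\label{LemmaSmith}
Let $O$ be a discrete valuation ring, and let $P^\bullet$ be a complex of finite free $O$-modules whose cohomology is torsion.
Let $\rho$ be the rank of $\partial^0:P^0\to P^1$.
Then the length of $H^1(P^\bullet)$ is the order of the ideal of $\rho\times\rho$ minors of $\partial^0$.
\end{lemma}

\begin{proof}
The quotient of $\coker\,\partial^0$ by the torsion module $H^1(P^\bullet)$ embeds in $P^2$.
Hence $H^1(P^\bullet)$ is the torsion submodule of $\coker\,\partial^0$, and we conclude by putting $\partial^0$ in Smith normal form.
\end{proof}

\section{Arcs and elementary components}\label{SectionArcs}

In this section we prove Theorem \ref{TheoremCleaving}.
We fix $n$ and $s$, and write $\bfx=(x_1,\ldots,x_{n-1})$ and $z=x_n$.

\begin{definition}
Let $\cY=\cY(n,s)$ be the affine scheme of tuples of $s\times s$ matrices $(\Phi,X_i,X_i',H_{ij})$, with $1\leq i,j\leq n-1$, satisfying
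\begin{equation}\label{EquationY}
X_i\Phi=\Phi X_i',\qquad X_iX_j-X_jX_i=\Phi H_{ij}.
\end{equation}
Let $\delta=\det\Phi$, a regular function on $\cY$.
For a $\kk$-algebra $B$ and a point $\gamma\in\cY(B)$, let
$$
M_\gamma=\coker\big(\gamma^*\Phi:B^s\to B^s\big).
$$
By \eqref{EquationY} the $X_i$ induce commuting endomorphisms of $M_\gamma$, so $M_\gamma$ is a $B[\bfx]$-module.
\end{definition}

\begin{lemma}\label{LemmaArc}
Let $I\subseteq S$ be $\mm$-primary, and assume that $S/I$ is generated by $s$ elements over $\kk[z]$.
Then there is an arc $\gamma\in\cY(\kk[[z]])$ with $\gamma^*\delta\ne0$ and $M_\gamma\cong S/I$.
\end{lemma}

\begin{proof}
The module $S/I$ is a torsion $\kk[[z]]$-module with $s$ generators, so it is the cokernel of an injective $s\times s$ matrix $\Phi$ over $\kk[[z]]$.
Lift the multiplication by $x_i$ to an endomorphism $X_i$ of $\kk[[z]]^s$.
The images of $X_i\Phi$ and of $X_iX_j-X_jX_i$ lie in the image of $\Phi$, which yields $X_i'$ and $H_{ij}$.
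\end{proof}

The length of $S/I$ is the order of $\delta$ along the arc.
The next result says that the dimension of $T(I)$ is an order of contact as well.

\begin{prop}\label{PropositionTangentIdeal}
Let $\Spec\,B\subseteq\cY$ be an integral closed subscheme on which $\delta\neq0$.
There is an ideal $\fa\subseteq B$ with $\fa B_\delta=B_\delta$ and the following property.
If $O$ is a discrete valuation ring and $\gamma:\Spec\,O\to\Spec\,B$ is a morphism with $\gamma^*\delta\neq0$, then
$$
\len_O\,M_\gamma=\ord(\gamma^*\delta),\qquad
\len_O\,\Ext^1_{O[\bfx]}(M_\gamma,M_\gamma)=\ord(\fa O).
$$
\end{prop}

\begin{proof}
The first formula follows from the Smith normal form.
Let $M$ be the cokernel of $\Phi$ over $B$.
Since $B$ is a domain and $\delta\ne0$, we have a free resolution
\begin{equation}\label{EquationPresentation}
0\to B^s\xrightarrow{\ \Phi\ }B^s\to M\to0.
\end{equation}
The Koszul complex of the operators $1\otimes x_i-X_i\otimes1$ on $M\otimes_BB[\bfx]$ resolves $M$ as a $B[\bfx]$-module.
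By \eqref{EquationPresentation}, its terms have projective dimension at most $1$.
Thus $M$ has a finite resolution $F_\bullet$ by finitely generated projective $B[\bfx]$-modules.

The terms of $\Hom_{B[\bfx]}(F_\bullet,M)$ are direct summands of finite direct sums of copies of $M$.
Therefore this complex is quasi-isomorphic to a bounded complex $P^\bullet$ of finitely generated projective $B$-modules.
Since $M_\delta=0$, the complex $P^\bullet_\delta$ is split exact, so $\partial^0:P^0\to P^1$ has constant rank $\rho$ on $\Spec\,B_\delta$.
Let $\fa$ be its ideal of $\rho\times\rho$ minors.
Then $\fa B_\delta=B_\delta$.

Now let $\gamma$ be as in the statement.
The matrix $\gamma^*\Phi$ is injective, so $\Tor_i^B(M,O)=0$ for $i>0$ by \eqref{EquationPresentation}.
It follows that $F_\bullet\otimes_BO$ is a projective resolution of $M_\gamma$ over $O[\bfx]$, and that $P^\bullet\otimes_BO$ is quasi-isomorphic to
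$$
\Hom_{B[\bfx]}(F_\bullet,M)\otimes_BO=\Hom_{O[\bfx]}(F_\bullet\otimes_BO,M_\gamma).
$$
Hence $H^1(P^\bullet\otimes_BO)=\Ext^1_{O[\bfx]}(M_\gamma,M_\gamma)$.
As $\gamma^*\delta\ne0$, the complex $P^\bullet\otimes_BO$ has torsion cohomology and $\partial^0\otimes O$ has rank $\rho$.
The second formula now follows from Lemma \ref{LemmaSmith}.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{TheoremCleaving}
For all $n,s$ there is an integer $N=N(n,s)$ with the following property.
Every $[I]\in\Hilb^d\AA^n$ with $r(I)\leq s$ is a limit of points $[I']$ such that all connected components of $V(I')$ have length at most $N$, and
$$
\dim_\kk T(I')=\dim_\kk T(I).
$$
\end{thm}

\begin{proof}
We argue in three steps.

\underline{Step 1:} We define $N$.
Let $\cY_1$ be the reduced closure of an irreducible component of the open set $\{\delta\neq0\}\subseteq\cY$, and let $\fa_1$ be the ideal attached to it by Proposition \ref{PropositionTangentIdeal}.
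By Hironaka's theorem \cite{Hironaka}, there is a proper birational morphism $Y_1\to\cY_1$, with $Y_1$ smooth, such that $\delta$ and $\fa_1$ pull back to divisors whose union has simple normal crossings.
It is an isomorphism over a dense open subset $U_1\subseteq\cY_1$, which we may take to be open in $\{\delta\ne0\}$.
We repeat the construction on the complement of $U_1$ in $\{\delta\ne0\}$.
By Noetherian induction, we obtain finitely many integral closed subschemes $\cY_\alpha\subseteq\cY$, ideals $\fa_\alpha$, and resolutions $Y_\alpha\to\cY_\alpha$ as above, which are isomorphisms over sets $U_\alpha$ covering $\{\delta\ne0\}$.

Let $N$ be the largest multiplicity of a prime divisor in the divisor of $\delta$ on any of the $Y_\alpha$.
It depends only on $n$ and $s$.

\underline{Step 2:} We construct the deformation.
By Lemma \ref{LemmaRees}(ii) and the additivity of tangent spaces, we may treat each primary component of $I$ separately.
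After an affine change of coordinates, $I$ satisfies the hypotheses of Lemma \ref{LemmaArc}.
Let $\gamma$ be the resulting arc.
Its generic point lies in some $U_\alpha$, so $\gamma$ factors through $\cY_\alpha$, and by properness it lifts to $Y_\alpha$.
Let $y\in Y_\alpha$ be the image of the closed point.

Choose local coordinates $u_1,\ldots,u_m$ at $y$ such that, for some $p\leq m$,
$$
(\delta)=\big(u_1^{a_1}\cdots u_p^{a_p}\big),\qquad
\fa_\alpha\mathcal O_{Y_\alpha,y}=\big(u_1^{b_1}\cdots u_p^{b_p}\big),\qquad 1\leq a_i\leq N,\quad b_i\geq0.
$$
This is possible because $\fa_\alpha$ vanishes only where $\delta$ does.
Since $\gamma^*\delta\neq0$, for $i\leq p$ we can write $\gamma^*u_i=z^{\nu_i}g_i$, where $\nu_i\geq1$ and $g_i\in\kk[[z]]$ is a unit.
Ext groups of finite length modules are not affected by completion, so Proposition \ref{PropositionTangentIdeal} gives
\begin{equation}\label{EquationLinear}
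d=\sum_{i=1}^p\nu_ia_i,\qquad\dim_\kk T(I)=\sum_{i=1}^p\nu_ib_i.
\end{equation}

Pick pairwise distinct constants $c_{il}\in\kk$, for $1\leq i\leq p$ and $1\leq l\leq\nu_i$.
Define a local homomorphism $\widehat{\mathcal O}_{Y_\alpha,y}=\kk[[u_1,\ldots,u_m]]\to\kk[[z,\tau]]$ by
$$
u_i\mapsto g_i\prod_{l=1}^{\nu_i}(z-c_{il}\tau)\quad\text{for }i\leq p,\qquad u_i\mapsto\gamma^*u_i\quad\text{for }i>p.
$$
It determines a point $\Gamma\in\cY_\alpha(\kk[[z,\tau]])$ which reduces to $\gamma$ modulo $\tau$.
Let $\cM=M_\Gamma$, so that $\cM/\tau\cM\cong S/I$.

The module $\cM$ is annihilated by $\Gamma^*\delta$, which is a unit times $\prod_{i,l}(z-c_{il}\tau)^{a_i}$.
By Weierstrass division, $\cM$ is finite over $\kk[[\tau]]$.
Since $\Gamma^*\Phi$ is injective modulo $\tau$, the element $\tau$ is a non-zerodivisor on $\cM$.
Thus $\cM$ is free of rank $d$ over $\kk[[\tau]]$.
By Nakayama's lemma, a lift of $1\in S/I$ generates $\cM$ over $S\otimes_\kk\kk[[\tau]]$.
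We obtain a morphism $\Spec\,\kk[[\tau]]\to\Hilb^d\AA^n$ that sends the closed point to $[I]$.

\underline{Step 3:} We examine the generic fiber.
Let $K=\kk((\tau))$, and let $O_{il}$ be the localization of $\kk[[z,\tau]]$ at the prime $(z-c_{il}\tau)$.
It is a discrete valuation ring with completion $K[[z-c_{il}\tau]]$, and
$$
\cM\otimes_{\kk[[\tau]]}K=\bigoplus_{i,l}M_{il},\qquad\text{where }M_{il}=\cM\otimes_{\kk[[z,\tau]]}O_{il}.
$$
In $O_{il}$ the element $\Gamma^*u_i$ has order $1$, while $\Gamma^*u_j$ is a unit for every other $j\leq p$.
Applying Proposition \ref{PropositionTangentIdeal} to $O_{il}$, we find
$$
\dim_KM_{il}=a_i\leq N,\qquad\dim_K\Ext^1_{S\otimes K}(M_{il},M_{il})=b_i.
$$
The modules $M_{il}$ have disjoint supports.
Hence all connected components of the geometric generic fiber have length at most $N$, and its tangent space has dimension $\sum_i\nu_ib_i$.
By \eqref{EquationLinear} this number equals $\dim_\kk T(I)$.
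These two conditions define a locally closed subset of $\Hilb^d\AA^n$, and we have shown that $[I]$ lies in its closure.
\end{proof}

\begin{example}
For $s=1$, the closure of $\{\delta\ne0\}$ is an affine space on which $\delta$ is a coordinate, so $N=1$.
The proof then produces the usual smoothing of a curvilinear scheme, in which $z^d$ is replaced by $\prod_l(z-c_l\tau)$.
\end{example}

\begin{cor}\label{CorollaryFiniteness}
Let $s\in\N$.
Every finite local $\kk$-algebra of sufficiently large length whose Hilbert function is bounded by $s$ is cleavable.
For each $n$, only finitely many elementary components of $\coprod_d\Hilb^d\AA^n$ contain an algebra whose Hilbert function is bounded by $s$.
\end{cor}

\begin{proof}
Such an algebra has embedding dimension at most $s$.
By Lemma \ref{LemmaRees}(iii) and Theorem \ref{TheoremCleaving}, it is cleavable if its length exceeds $N(s,s^2)$.

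By Lemma \ref{LemmaRees}(iii), the second assertion follows if we show that, for each $s'$, only finitely many elementary components meet the locus $\{r\leq s'\}$.
Let $W\subseteq\Hilb^d\AA^n$ be one of them.
The locus is open, so it contains a point $[I]\in W$ that lies on no other component.
All schemes near $[I]$ are supported at one point, so $d\leq N(n,s')$ by Theorem \ref{TheoremCleaving}.
Each $\Hilb^d\AA^n$ has finitely many components, and the claim follows.
\end{proof}

For $n\geq3$ there are infinitely many elementary components, so the number of components of $\Hilb^d\AA^n$ grows faster than any polynomial in $d$.
A bound on the Rees number changes this behavior.

\begin{cor}\label{CorollarySemigroup}
Fix $n$ and $s\geq1$.
\begin{enumerate}
\item The number of irreducible components of $\Hilb^d\AA^n$ that meet $\{r\leq s\}$ is a quasi-polynomial in $d$.
\item The pairs $\big(\dim_\kk(S/I),\dim_\kk T(I)\big)$ with $r(I)\leq s$ form a finitely generated subsemigroup of $\N^2$.
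\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{LemmaRees}, a component meets $\{r\leq s\}$ if and only if each of its elementary constituents does.
The previous proof shows that there are finitely many such elementary components, say of lengths $d_1,\ldots,d_m$.
The generating function of the numbers in (i) is therefore $\prod_j(1-q^{d_j})^{-1}$.

The set in (ii) is closed under addition, by Lemma \ref{LemmaRees}(ii) applied to disjoint translates.
By Theorem \ref{TheoremCleaving} and Lemma \ref{LemmaRees}, it is generated by its elements with first coordinate at most $N(n,s)$.
There are finitely many of these.
\end{proof}

\section{Lower bounds for the dimension of components}\label{SectionLowerBound}

From now on $n=3$ and $S=\kk[x,y,z]$.
For a finite-dimensional associative algebra $\fg$, let $C_2(\fg)$ and $C_3(\fg)$ be the varieties of commuting pairs and commuting triples in $\fg$.
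The variety $C_2(\mathfrak{gl}_m)$ is irreducible of dimension $m^2+m$ \cite{MT}.

We study $C_3(\mathfrak{gl}_d)$ through commuting pairs in the centralizer of one of the three matrices.
This reduction is standard in proofs of reducibility, see e.g.\ \cite{Guralnick,Yakimova}.
The next estimate adapts an argument used for commuting varieties of Borel and parabolic subalgebras, cf.\ \cite{GoodwinRohrle,BuloisEvain}.

\begin{prop}\label{PropositionCentralizer}
Let $Z$ be a nilpotent matrix with $p$ Jordan blocks, whose distinct sizes are $a_1<\cdots<a_m$, and let $\fg$ be its centralizer.
Every irreducible component of $C_2(\fg)$ has dimension at least
$$
\dim_\kk\fg+p+a_m-m.
$$
\end{prop}

\begin{proof}
Write $\fg=\End_{\kk[z]}(M)$, where $M$ is the $\kk[z]$-module defined by $Z$.
Let $\fu$ be the Jacobson radical of $\fg$.
Then $\fl=\fg/\fu\cong\prod_j\mathfrak{gl}_{p_j}$, where $p_j$ is the number of blocks of size $a_j$.
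Hence $C_2(\fl)$ is irreducible of dimension $\dim_\kk\fl+p$, and its preimage $V\subseteq\fg^2$ is irreducible of dimension
$$
\dim V=\dim_\kk\fl+p+2\dim_\kk\fu.
$$

Set $a_0=0$ and $R_j=\kk[z]/(z^{a_j-a_{j-1}})$.
The subquotient $z^{a_{j-1}}M/z^{a_j}M$ is a free $R_j$-module, with one basis element for each block of size at least $a_j$, and $\fg$ acts on it.
Taking traces over the rings $R_j$, we get a $\kk[z]$-linear map
$$
\theta:\fg\longrightarrow R_1\times\cdots\times R_m
$$
that vanishes on commutators.
The projection onto one block of size $a_j$ is sent to $(1,\ldots,1,0,\ldots,0)$, with $j$ ones, so $\theta$ is surjective.
Since $z\fg\subseteq\fu$, the image $\theta(\fu)$ contains $\prod_jzR_j$, which has dimension $a_m-m$.

On $V$, the commutator takes values in $\fu\cap\ker\theta$.
Thus $C_2(\fg)$ is cut out in $V$ by at most $\dim_\kk\fu-(a_m-m)$ equations, and we conclude by Krull's theorem.
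\end{proof}

\begin{thm}\label{TheoremLowerBound}
Every irreducible component of $C_3(\mathfrak{gl}_d)$ has dimension at least $d^2+\sqrt d+1$.
Every irreducible component of $\Hilb^d\AA^3$ has dimension at least $d+\sqrt d+1$.
\end{thm}

\begin{proof}
Let $W$ be a component of $C_3(\mathfrak{gl}_d)$, and choose $(X,Y,Z)\in W$ on no other component.
Let $\pi_1,\ldots,\pi_e$ be the projections onto the generalized eigenspaces of $Z$, and let $d_1,\ldots,d_e$ be their ranks.
The centralizer of $Z$ is a product $\fg=\prod_i\fg_i$ of centralizers of nilpotent matrices.
For each factor, in the notation of Proposition \ref{PropositionCentralizer}, we have $m\leq\min(p,a_m)$ and $d_i\leq pa_m$, so that
$$
p+a_m-m\geq\max(p,a_m)\geq\sqrt{d_i}.
$$
Let $C$ be a component of $C_2(\fg)$ through $(X,Y)$.
Then $\dim C\geq\dim_\kk\fg+\sum_i\sqrt{d_i}\geq\dim_\kk\fg+\sqrt d$.

Let $U\subseteq\AA^e$ be the open set of those $t$ for which $Z_t=Z+\sum_it_i\pi_i$ has $e$ distinct eigenvalues.
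Every such $Z_t$ has centralizer $\fg$.
Consider the morphism
$$
\GL_d\times C\times U\to C_3(\mathfrak{gl}_d),\qquad(g,X',Y',t)\mapsto\big(gX'g^{-1},gY'g^{-1},gZ_tg^{-1}\big).
$$
Its image is irreducible and contains $(X,Y,Z)$, so it lies in $W$.
A point of the image determines $t$ up to finitely many choices, and then $g$ up to the centralizer of $Z_t$; these in turn determine $X'$ and $Y'$.
So the fibers have dimension at most $\dim_\kk\fg$, and
$$
\dim W\geq d^2+\dim C+e-\dim_\kk\fg\geq d^2+\sqrt d+1.
$$

The commuting triples equipped with a cyclic vector form an open subset of $C_3(\mathfrak{gl}_d)\times\kk^d$, which is a principal $\GL_d$-bundle over $\Hilb^d\AA^3$.
Hence every component of $\Hilb^d\AA^3$ has dimension $\dim W+d-d^2$ for some component $W$ of $C_3(\mathfrak{gl}_d)$.
\end{proof}

\begin{remark}
Using $r$ generators instead of one, we see that every component of the Quot scheme of length $d$ quotients of $S^r$ has dimension at least $rd+\sqrt d+1$.
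The principal component has dimension $(r+2)d$.
\end{remark}

\section{The Cayley plane}\label{SectionCayley}

In this section $\kk=\CC$. We rely on three known results.

\begin{enumerate}[label=\normalfont(\Alph*)]
\item The triples $(X,Y,Z)$ of $d\times d$ matrices, not necessarily commuting, together with a cyclic vector, form a smooth variety modulo $\GL_d$.
The scheme $\Hilb^d\AA^3$ is the critical locus of the function $\tr(X[Y,Z])$ on this variety \cite{BBS}.

\item A perfect ideal of grade $3$ in a local ring of equicharacteristic $0$, with type at most $2$ and at most $7$ generators, is in the linkage class of a complete intersection \cite{GNW}.
Ideals of finite colength in this linkage class are smoothable and define smooth points of the Hilbert scheme \cite{Buchweitz}, see also \cite{JRS}.

\item Let $\Sigma\subseteq\P^{26}$ be a smooth, irreducible, non-degenerate variety of dimension $16$ whose secant variety is not $\P^{26}$.
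Then $\Sigma$ is projectively equivalent to the Cayley plane $\mathbf{OP}^2$.
The secant variety of $\mathbf{OP}^2$ is the hypersurface defined by the Cartan cubic $\mathfrak c$, and the partial derivatives of $\mathfrak c$ generate the ideal of $\mathbf{OP}^2$.
See \cite[Chapters III and IV]{Zak}.
\end{enumerate}

The use of (A) to extract a cubic form follows the treatment of $\Hilb^4\AA^3$ by Dimca and Szendr\H{o}i \cite{DimcaSzendroi}.

Let $\GG=\Gr(8,S_3)$, embedded in $\Hilb^{12}\AA^3$ by $V\mapsto(V)+\mm^4$.
It has dimension $16$, and it parametrizes the homogeneous ideals with Hilbert function $(1,3,6,2)$.
Let $\GG^\circ\subseteq\GG$ be the open set of ideals $I$ that are generated by cubics and satisfy $\soc(S/I)=(S/I)_3$.
This set is not empty, since it contains
$$
\big(x^2y,\ x^2z,\ xy^2,\ y^2z,\ xz^2,\ yz^2,\ x^3-y^3,\ y^3-z^3\big).
$$
Since $(1+3q+6q^2+2q^3)(1-q)^3=1-8q^3+9q^4-2q^6$, every $[I]\in\GG^\circ$ has a resolution
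\begin{equation}\label{EquationResolution}
0\to S(-6)^2\to S(-4)^9\xrightarrow{\ \partial\ }S(-3)^8\to I\to0.
\end{equation}
For $[I]\in\GG^\circ$ we write $A=S/I$, and $T(I)_j$ for the component of degree $j$ of the tangent space.

\begin{lemma}\label{LemmaTangentTwelve}
Let $[I]\in\GG^\circ$.
Then $T(I)=T(I)_0\oplus T(I)_{-1}$, and $\dim_\CC T(I)_0=16$.
Restriction to $I_4=S_4$ gives an isomorphism
$$
T(I)_{-1}\cong\Hom_\CC(S_4,A_3).
$$
In particular, $\dim_\CC T(I)_{-1}=30$.
\end{lemma}

\begin{proof}
Since $A_4=0$, we have $T(I)_j=0$ for $j>0$, and $T(I)_0=\Hom_\CC(I_3,A_3)$.
Let $\varphi\in T(I)_j$ with $j\leq-2$.
By \eqref{EquationResolution}, the images of the generators of $I$, and the relations they must satisfy, lie in degrees at most $2$, where $A$ agrees with $S$.
So $\varphi$ lifts to a map $I\to S$ of negative degree.
This map is zero, because $\Hom_S(I,S)=S$.

Multiplication induces a map $A_2\to\Hom_\CC(S_1,A_3)$ between spaces of dimension $6$.
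It is injective by the assumption on the socle, hence bijective.
Given $\psi:S_4\to A_3$ and $f\in I_3$, there is thus a unique $\varphi(f)\in A_2$ such that $\ell\varphi(f)=\psi(\ell f)$ for all $\ell\in S_1$.
This defines the unique $\varphi\in T(I)_{-1}$ that restricts to $\psi$.
\end{proof}

Let $\Omega\subseteq\Hilb^{12}\AA^3$ be the open set of ideals $I'$ for which $S_{\leq2}\to S/I'$ is injective and $S_{\leq3}\to S/I'$ is surjective.
Taking the ideal of top degree forms defines a retraction $\pi:\Omega\to\GG$, which is invariant under translations and dilations of $\AA^3$.
For $[I]\in\GG^\circ$, let $F_I=\pi^{-1}([I])$.
It is an affine scheme, and dilations contract it to $[I]$.
Thus its coordinate ring is positively graded, and its tangent space at $[I]$ is $T(I)_{<0}=T(I)_{-1}$.
By Nakayama's lemma, $F_I$ is a closed cone in $T(I)_{-1}$.
Explicitly, a point $[I']\in F_I$ corresponds to the map $f\mapsto f_2$, where $f+f_2+f_1+f_0$ is the unique element of $I'$ with top degree form $f\in I_3$.

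Let $H\subseteq\Hilb^{12}\AA^3$ be the subscheme on which $x,y,z$ act with trace zero.
Translation gives an isomorphism $\Hilb^{12}\AA^3\cong\AA^3\times H$.
Accordingly $F_I\cong\AA^3\times C_I$, where $C_I=F_I\cap H$ is a cone in its own tangent space $\CC^{27}$.
Let $\Sigma_I\subseteq\P^{26}$ be the projectivization of $C_I$.

\begin{lemma}\label{LemmaSpan}
For every $[I]\in\GG^\circ$, the points of $\Sigma_I$ span $\P^{26}$.
\end{lemma}

\begin{proof}
Translations act on $F_I\subseteq T(I)_{-1}$ by adding linear combinations of $\partial_x,\partial_y,\partial_z$.
It is therefore enough to show that the points of $F_I$ span $T(I)_{-1}$.
The maps $\psi:g\mapsto g(p)a$, with $0\ne p\in\CC^3$ and $a\in A_3$, span $\Hom_\CC(S_4,A_3)$.
By Lemma \ref{LemmaTangentTwelve}, such a map corresponds to the tangent vector $f\mapsto f(p)q$, where $q\in S_2=A_2$ satisfies $\ell q=\ell(p)a$ in $A$ for all $\ell\in S_1$.
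We show that this vector lies in $F_I$, by means of a ray family as in \cite{CJN}.

Choose coordinates so that $p=(0,0,1)$, and let $\pp=(x,y)$.
Then $\pp q\subseteq I$.
Since $I$ is $\mm$-primary and generated by cubics, there is $f_0\in I_3$ with $f_0(p)=1$, and $I=(I\cap\pp)+(f_0)$.
Set
$$
I'=(I\cap\pp)+(f_0+q).
$$
We have $\pp(f_0+q)\subseteq I\cap\pp$ and $f_0+q\notin\pp$, so $I'\cap\pp=I\cap\pp$.
Moreover, both $I+\pp$ and $I'+\pp$ have colength $3$.
Therefore $I'$ has the same colength as $I$.
Its ideal of top degree forms contains $I$, hence equals $I$, and $[I']\in F_I$.
Finally, $f+f(p)q\in I'$ for every $f\in I_3$, as required.
\end{proof}

\begin{lemma}\label{LemmaIsolated}
Let $[I]\in\GG^\circ$ and $[I']\in C_I$ with $I'\neq I$.
Then $\Hilb^{12}\AA^3$ is smooth of dimension $36$ at $[I']$.
\end{lemma}

\begin{proof}
The resolution \eqref{EquationResolution} lifts to a resolution
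$$
0\to S^2\to S^9\xrightarrow{\ \partial'\ }S^8\to I'\to0
$$
in which $\partial'-\partial$ is a matrix of constants.
Let $p\in V(I')$, and suppose that $\partial'$ vanishes at $p$.
Translating $p$ to the origin turns $\partial'$ into $\partial$, so a translate of $I'$ is isomorphic to $I$ as an $S$-module.
Isomorphic ideals of height at least $2$ in $S$ are equal.
Hence $I'$ is a translate of $I$, and since $[I']\in H$ we get $I'=I$, a contradiction.

Thus $\partial'(p)\neq0$ for all $p\in V(I')$.
Each localization of $I'$ then has at most $7$ generators and type at most $2$, and we conclude by (B).
\end{proof}

\begin{thm}\label{TheoremCayley}
Let $I\subseteq\CC[x,y,z]$ be a general homogeneous ideal with Hilbert function $(1,3,6,2)$.
The analytic germ of $\Hilb^{12}\AA^3$ at $[I]$ is isomorphic to the product of $\CC^{19}$ and the affine cone over the Cayley plane $\mathbf{OP}^2\subseteq\P^{26}$.
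\end{thm}

\begin{proof}
\underline{Step 1:} We show that $\Sigma_I$ is smooth for general $I$.
Let $\Omega^*=\big(\pi^{-1}(\GG^\circ)\cap H\big)\setminus\GG^\circ$.
By Lemma \ref{LemmaIsolated} it is smooth of pure dimension $33$, and by Lemma \ref{LemmaSpan} it surjects onto $\GG^\circ$.
By generic smoothness, $\pi:\Omega^*\to\GG^\circ$ is smooth of relative dimension $17$ over a dense open set $\GG'\subseteq\GG^\circ$.
For $[I]\in\GG'$, the scheme $\Sigma_I$ is therefore smooth of pure dimension $16$.
It is irreducible, since any two $16$-dimensional subvarieties of $\P^{26}$ meet, and it is non-degenerate by Lemma \ref{LemmaSpan}.

\underline{Step 2:} We describe $H$ near a point $[I]\in\GG'$.
The function $W=\tr(X[Y,Z])$ does not change when scalars are added to $X,Y,Z$.
So by (A), $H$ is the critical locus of $W$ on the smooth variety obtained by requiring $X,Y,Z$ to be traceless.
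Dilations act on this variety and fix $[I]$, and $W$ has weight $3$.
The kernel of the Hessian of $W$ at $[I]$ is the tangent space to $H$.
By Lemma \ref{LemmaTangentTwelve}, there are analytic coordinates
$$
t=(t_1,\ldots,t_{16}),\qquad v=(v_1,\ldots,v_{27}),\qquad w=(w_1,\ldots,w_k),
$$
homogeneous for the action of the unit circle, such that the $t_i$ have weight $0$, the $v_i$ have weight $1$, and the quadratic part of $W$ is a non-degenerate form in $w$.

The equations $\partial W/\partial w_i=0$ define an invariant submanifold with coordinates $(t,v)$.
Near $[I]$, the scheme $H$ is the critical locus of the restriction $W_0$ of $W$ to this submanifold.
Since $W_0$ has weight $3$, we have
$$
W_0(t,v)=c_t(v),
$$
where $c_t$ is a cubic form in $v$ whose coefficients are holomorphic in $t$.
The fixed locus $\{v=0\}$ is a neighborhood of $[I]$ in $\GG$, which we may assume to lie in $\GG'$; write $I_t$ for its points.
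The retraction $\pi$ is invariant, and the functions of weight $0$ depend only on $t$, so $\pi(t,v)=t$.
It follows that $C_{I_t}\subseteq\CC^{27}$ is defined by the forms $\partial c_t/\partial v_i$ and $\partial c_t/\partial t_j$.
In particular, $c_t$ is singular along $\Sigma_{I_t}$.

\underline{Step 3:} We identify the cubics $c_t$.
Let $(t,v)$ be a point of $H$ with $v\neq0$.
The kernel of the Hessian of $W_0$ at this point is the tangent space to $H$.
It has dimension $33$, so the Hessian has rank $43-33=10$.
By Step 1 the kernel surjects onto the $t$-directions, so together with the $v$-directions it spans the whole space.
Hence the Hessian of $c_t$ at $v$ also has rank $10$, and in particular $c_t\ne0$.

A line through two singular points of a cubic hypersurface is contained in the hypersurface.
So the secant variety of $\Sigma_{I_t}$ lies in $\{c_t=0\}\neq\P^{26}$.
By Step 1 and (C), $\Sigma_{I_t}$ is a Cayley plane, and $c_t$ is the equation of its secant variety.
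Thus $t\mapsto c_t$ is a holomorphic map to the orbit $\GL_{27}\cdot\mathfrak c$.
The orbit map is a submersion, so near $t=0$ there is a holomorphic $g(t)\in\GL_{27}$ with $c_t(v)=\mathfrak c(g(t)v)$.

In the coordinates $t$ and $v'=g(t)v$ we have $W_0=\mathfrak c(v')$.
By (C), the critical locus of $W_0$ is the product of $\CC^{16}$ and the cone over $\mathbf{OP}^2$.
Since $\Hilb^{12}\AA^3\cong\AA^3\times H$, the proof is complete.
\end{proof}

\begin{cor}
For every $d\geq12$, the singular locus of $\Hilb^d\AA^3$ has an irreducible component of dimension $3d-9$ and one of dimension $3d-17$.
A general point of the latter has tangent space of dimension $3d+10$, and is not a limit of points with Katz's singularity.
\end{cor}

\begin{proof}
Add disjoint reduced points to $V(\mm^2)$ and to the scheme $V(I)$ of Theorem \ref{TheoremCayley}.
At the resulting points, $\Hilb^d\AA^3$ has dimension $3d$ and is the product of a smooth germ and the cone over $\Gr(2,6)$ or $\mathbf{OP}^2$, respectively.
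These cones have dimensions $9$ and $17$, and are singular only at the vertex.
The second one has codimension $10$ in its tangent space $\CC^{27}$.
\end{proof}

\begin{remark}
For traceless $2\times2$ matrices, $\tr(X[Y,Z])$ is a multiple of the $3\times3$ determinant, whose critical locus is the cone over $\P^2\times\P^2$.
Thus the Severi varieties $\P^2\times\P^2$, $\Gr(2,6)$, and $\mathbf{OP}^2$ all occur as singularities of commuting triples, for matrices of size $2$, $4$, and $12$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBS} K. Behrend, J. Bryan, B. Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. 192 (2013).

\bibitem{BrunsHerzog} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1998.

\bibitem{Buchweitz} R.-O. Buchweitz, \emph{Contributions \`a la th\'eorie des singularit\'es}, thesis, Universit\'e Paris VII, 1981.

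\bibitem{BuloisEvain} M. Bulois, L. Evain, \emph{Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras}, J. Lie Theory 26 (2016).

\bibitem{CJN} G. Casnati, J. Jelisiejew, R. Notari, \emph{Irreducibility of the Gorenstein loci of Hilbert schemes via ray families}, Algebra Number Theory 9 (2015).

\bibitem{DimcaSzendroi} A. Dimca, B. Szendr\H{o}i, \emph{The Milnor fibre of the Pfaffian and the Hilbert scheme of four points on $\CC^3$}, Math. Res. Lett. 16 (2009).

\bibitem{DJNT} T. Douvropoulos, J. Jelisiejew, B. I. U. N{\o}dland, Z. Teitler, \emph{The Hilbert scheme of 11 points in $\AA^3$ is irreducible}, arXiv:1701.03089.

\bibitem{ELM} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004).

\bibitem{Fogarty} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem{GGGL} F. Giovenzana, L. Giovenzana, M. Graffeo, P. Lella, \emph{New components of Hilbert schemes of points and 2-step ideals}, arXiv:2507.02789.

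\bibitem{GoodwinRohrle} S. Goodwin, G. R\"ohrle, \emph{On commuting varieties of nilradicals of Borel subalgebras of reductive Lie algebras}, Proc. Edinb. Math. Soc. 58 (2015).

\bibitem{GNW} L. Guerrieri, X. Ni, J. Weyman, \emph{An ADE correspondence for grade three perfect ideals}, arXiv preprint, 2024.

\bibitem{Guralnick} R. Guralnick, \emph{A note on commuting pairs of matrices}, Linear Multilinear Algebra 31 (1992).

\bibitem{Hironaka} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).

\bibitem{Hu} X. Hu, \emph{On singular Hilbert schemes of points: local structures and tautological sheaves}, arXiv:2101.05236.

\bibitem{Iarrobino72} A. Iarrobino, \emph{Reducibility of the families of 0-dimensional schemes on a variety}, Invent. Math. 15 (1972).

\bibitem{Iarrobino73} A. Iarrobino, \emph{The number of generic singularities}, Rice Univ. Studies 59 (1973).

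\bibitem{Iarrobino84} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984).

\bibitem{JelisiejewElementary} J. Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J. Lond. Math. Soc. 100 (2019).

\bibitem{JelisiejewPathologies} J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. 220 (2020).

\bibitem{JelisiejewProblems} J. Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777.

\bibitem{JRS} J. Jelisiejew, R. Ramkumar, A. Sammartano, \emph{The Hilbert scheme of points on a threefold: broken Gorenstein structures and linkage}, arXiv:2409.17009.

\bibitem{Katz} S. Katz, \emph{The desingularization of $\Hilb^4\P^3$ and its Betti numbers}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994.

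\bibitem{MR} O. Mackenzie, F. Rezaee, \emph{A proof of the Brian\c{c}on--Iarrobino Conjecture in three dimensions}, arXiv:2508.21717.

\bibitem{MT} T. Motzkin, O. Taussky, \emph{Pairs of matrices with property L, II}, Trans. Amer. Math. Soc. 80 (1955).

\bibitem{Nash} J. Nash, \emph{Arc structure of singularities}, Duke Math. J. 81 (1995).

\bibitem{RS} R. Ramkumar, A. Sammartano, \emph{On the tangent space to the Hilbert scheme of points in $\P^3$}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{SatrianoStaal} M. Satriano, A. Staal, \emph{Small elementary components of Hilbert schemes of points}, arXiv:2112.01481.

\bibitem{Sivic} K. \v{S}ivic, \emph{2-step ideals and commuting matrices}, arXiv:2609.24491.

\bibitem{Watanabe} J. Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function}, Adv. Stud. Pure Math. 11 (1987).

\bibitem{Yakimova} O. Yakimova, \emph{The centralisers of nilpotent elements in classical Lie algebras}, arXiv:math/0407065.

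\bibitem{Zak} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
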